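\documentclass{elsart}

\usepackage{amsmath,amssymb}

\newcommand{\p}[1]{[#1]}
\newcommand{\plucker}[4]{\frac{\p{#1}\p{#2}}{\p{#3}\p{#4}}}
\newcommand{\iplucker}[4]{\p{#1}\p{#2} / \p{#3}\p{#4}}
\newcommand{\intv}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{frontmatter}

\title{A short proof of the factorization of bounded ratios of minors for totally positive matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Boocher and Froehle proved that a ratio
$$\det A(I_1|I_1')\det A(I_2|I_2')/\det A(J_1|J_1')\det A(J_2|J_2')$$
which is bounded over totally positive matrices $A$ is a product of basic
ratios. We give a short, self-contained proof of their theorem, including
Skandera's criterion for boundedness. The necessity of the criterion comes
from the Vandermonde determinant, and the factorization from one splitting
rule and one induction.
\end{abstract}

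\end{frontmatter}

\section{Introduction}

A real matrix is \emph{totally positive} when all of its minors are positive.
For an $n\times n$ matrix $A$, write $\det A(I|I')$ for the minor in rows $I$
and columns $I'$, the empty minor being $1$. This paper concerns the ratios
\begin{equation}\label{eq:minors}
\frac{\det A(I_1|I_1')\det A(I_2|I_2')}{\det A(J_1|J_1')\det A(J_2|J_2')}.
\end{equation}
Such a ratio is \emph{bounded by $K$} if it is at most $K$ on every totally
positive $n\times n$ matrix, and \emph{bounded} if this holds for some $K$.

Fallat et al.~\cite{FGJ} decided which of these ratios are bounded when the
four minors are principal, and Skandera \cite{Skandera} settled the general
case using planar networks. Criteria for more general quadratic inequalities
were later derived from Temperley--Lieb immanants \cite{RS} and from Chevalley
generators \cite{Vishwakarma}. Boocher and Froehle \cite{BF} strengthened
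Skandera's theorem by showing that every bounded ratio (\ref{eq:minors}) is a
product of \emph{basic} ratios, each of which is less than $1$ because of a
single short Pl\"ucker relation. Soskin and Gekhtman \cite{SG} showed that
this does not extend to ratios with arbitrarily many minors.

We reprove the theorem of Boocher and Froehle in full
(Theorem~\ref{thm:main}). Their proof, the only one of the factorization known
to us, obtains the necessary condition from planar networks, a cyclic symmetry
and conjugate partitions. It then reduces to an intermediate class of
``elementary'' ratios by an induction with a case analysis of interlacing
patterns, and reaches basic ratios by two further inductions. Here the
necessary condition is a computation with Vandermonde matrices, and a single
rule (Lemma~\ref{lem:split}) splits a ratio all the way down to basic ones.
Apart from the elementary rules for determinants, we quote only the
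Vandermonde formula and the short Pl\"ucker relation.

\subsection{Minors as Pl\"ucker Coordinates}

We use the standard translation of minors into maximal minors, in the notation
of \cite{BF}. An \emph{index set} is an $n$-element subset of
$\{1,\ldots,2n\}$. If $V$ is a $2n\times n$ matrix and $\alpha$ is an index
set, $V(\alpha)$ denotes the submatrix formed by the rows in $\alpha$, in
increasing order.

Let $W$ be the $n\times n$ matrix with entry $(-1)^{n-c}$ in position
$(n+1-c,c)$ for $c=1,\ldots,n$, and zeros elsewhere. Put
\[
\bar A=\begin{bmatrix}A\\ W\end{bmatrix},\qquad
\p{\alpha}(A)=\det\bar A(\alpha).
\]
Every index set is uniquely of the form
$I''=I\cup\{2n+1-c : 1\le c\le n,\ c\notin I'\}$ with
$I,I'\subseteq\{1,\ldots,n\}$ and $|I|=|I'|$, and we have
\begin{equation}\label{eq:dictionary}
\p{I''}(A)=\det A(I|I').
\end{equation}
To see this, let $c_1<c_2<\cdots$ be the columns outside $I'$, and expand
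$\det\bar A(I'')$ repeatedly along its last row. At step $s$ the only non-zero
entry of that row is $(-1)^{n-c_s}$, in position $(n-s+1,c_s-s+1)$, and it
cancels the cofactor sign. In particular $\det W=1$.

From now on, therefore, a \emph{ratio} is an expression
$R=\iplucker{\alpha_1}{\alpha_2}{\beta_1}{\beta_2}$ in four index sets.

\begin{prop}\label{prop:V}
If all maximal minors of a real $2n\times n$ matrix $V$ are positive, then
there are a totally positive matrix $A$ and a constant $C>0$ such that
$\p{\alpha}(A)=C\det V(\alpha)$ for every index set $\alpha$.
\end{prop}

\begin{pf}
Let $U$ be the lower $n\times n$ block of $V$. Then $VU^{-1}W=\bar A$ for some
$A$, and the identity holds with $C=1/\det U>0$. By (\ref{eq:dictionary}), $A$
is totally positive.
\end{pf}

The constant $C$ cancels from every ratio, so ratios may be evaluated directly
on such a matrix $V$.

\section{Operations on Ratios}

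We read indices modulo $2n$ and identify an index set with its indicator
vector in $\mathbb Z^{2n}$. The unit vectors are $e_1,\ldots,e_{2n}$.

\begin{defn}[ST0 Condition]
The ratio $\iplucker{\alpha_1}{\alpha_2}{\beta_1}{\beta_2}$ satisfies the
\emph{ST0 condition} if $\alpha_1+\alpha_2=\beta_1+\beta_2$.
\end{defn}

With $\alpha=\alpha_1$, $x=\beta_1-\alpha_1$ and $y=\beta_2-\alpha_1$, such a
ratio becomes
\[
R(\alpha;x,y)=\plucker{\alpha}{\alpha+x+y}{\alpha+x}{\alpha+y}.
\]
We use this notation only when all four vectors in brackets are index sets.
The entries of $x$ then sum to zero, as do those of $y$. Since $x+y$ and $x-y$
are both differences of index sets,
\begin{equation}\label{eq:disjoint}
|x_i|+|y_i|=\max(|x_i+y_i|,|x_i-y_i|)\le 1\quad\text{for all }i.
\end{equation}
Thus $x$ and $y$ have entries $0,\pm1$ and disjoint supports. We call the ratio
\emph{trivial} if $x=0$ or $y=0$, in which case it equals $1$.

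We need two operations. Reordering the brackets gives
\begin{equation}\label{eq:symmetry}
R(\alpha;x,y)=R(\alpha;y,x)=R(\alpha+x+y;-x,-y).
\end{equation}
If $d$ is a vector such that $\alpha+x-d$ and $\alpha+x+y-d$ are index sets,
then
\begin{equation}\label{eq:split}
R(\alpha;x,y)=R(\alpha;x-d,y)\cdot R(\alpha+x-d;d,y),
\end{equation}
because the brackets of these two sets cancel on the right.

\section{A Necessary Condition for Boundedness}

An \emph{interval} is either the empty set or a set
$\intv{p}{q}=\{p,p+1,\ldots,q\}$ of cyclically consecutive indices. The
complement of an interval is an interval. For a vector $v$, put
$v(L)=\sum_{i\in L}v_i$.

\begin{defn}[Condition (M)]
The ratio $\iplucker{\alpha_1}{\alpha_2}{\beta_1}{\beta_2}$ satisfies
\emph{condition (M)} if it satisfies the ST0 condition and, for all intervals
$L$,
\begin{equation}\label{eq:M}
\max(|\alpha_1\cap L|,|\alpha_2\cap L|)\ge
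\max(|\beta_1\cap L|,|\beta_2\cap L|).
\end{equation}
\end{defn}

\begin{lem}\label{lem:M}
The ratio $R(\alpha;x,y)$ satisfies condition (M) if and only if
$x(L)\,y(L)\ge0$ for all intervals $L$.
\end{lem}

\begin{pf}
Put $u=x(L)$ and $v=y(L)$. Subtracting $|\alpha\cap L|$ turns (\ref{eq:M})
into $\max(0,u+v)\ge\max(u,v)$, which fails exactly when one of $u,v$ is
positive and the other negative.
\end{pf}

We shall always use condition (M) in this form. The product $x(L)y(L)$ is
unchanged by the reorderings (\ref{eq:symmetry}). It is also unchanged when $L$
is replaced by its complement, since both factors change sign. The next lemma
identifies it as an order of vanishing.

\begin{lem}\label{lem:order}
For each interval $L$ there are totally positive matrices $A_t$, $t>0$, such
that for every ratio $R=R(\alpha;x,y)$ the quotient $R(A_t)/t^{x(L)y(L)}$ has a
finite positive limit as $t\to0$.
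\end{lem}

\begin{pf}
Passing to the complement if necessary, assume that $L$ consists of consecutive
integers in the usual order on $1,\ldots,2n$. Choose $z_1<\cdots<z_{2n}$ so
that the gap $z_{i+1}-z_i$ is $t$ when $i,i+1\in L$ and is $1$ otherwise. Let
$V$ have rows $(1,z_i,\ldots,z_i^{n-1})$. By the Vandermonde formula,
\[
\det V(\gamma)=\prod_{i,j\in\gamma,\ i<j}(z_j-z_i)>0
\]
for every index set $\gamma$. Let $A_t$ be the matrix given by
Proposition~\ref{prop:V}.

The factor $z_j-z_i$ equals $(j-i)t$ if $i,j\in L$, and otherwise has a
positive limit. Hence $\det V(\gamma)$ vanishes at $t=0$ to order exactly
$\binom{\gamma(L)}{2}$. With $a=\alpha(L)$, $u=x(L)$ and $v=y(L)$, the order of
$R(A_t)$ is therefore
\[
\binom{a}{2}+\binom{a+u+v}{2}-\binom{a+u}{2}-\binom{a+v}{2}=uv.
\]
\end{pf}

\begin{thm}\label{thm:necessary}
Every bounded ratio satisfies condition (M).
\end{thm}

\begin{pf}
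Take any $V$ with positive maximal minors, such as the one above. Multiplying
its $i$th row by $t>0$ keeps these minors positive and multiplies the ratio by
$t^m$, where $m$ is the $i$th entry of $\alpha_1+\alpha_2-\beta_1-\beta_2$.
Boundedness forces $m=0$, so the ST0 condition holds. By
Lemma~\ref{lem:order}, it also forces $x(L)y(L)\ge0$ for all intervals $L$.
\end{pf}

\section{Basic Ratios}

We abbreviate $\p{\{i,j\}\cup\Delta}$ to $\p{i,j,\Delta}$, and we put
$d_k=e_k-e_{k+1}$.

\begin{defn}[Basic Ratio]
Let $i,i+1,j,j+1$ be distinct modulo $2n$, and let $\Delta$ consist of $n-2$ of
the other indices. The ratio
\begin{equation}\label{eq:basic}
\plucker{i,j+1,\Delta}{i+1,j,\Delta}{i,j,\Delta}{i+1,j+1,\Delta}
\end{equation}
is called \emph{basic}, of \emph{type} $\{i,j\}$.
\end{defn}

\begin{lem}\label{lem:basic}
Every ratio of the form $R(\alpha;d_j,-d_i)$ is basic, and every basic ratio is
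bounded by $1$.
\end{lem}

\begin{pf}
For $R(\alpha;d_j,-d_i)$, the indices $i,i+1,j,j+1$ are distinct by
(\ref{eq:disjoint}). As $\alpha+d_j$ and $\alpha-d_i$ are index sets, $\alpha$
contains $i$ and $j+1$ but neither $i+1$ nor $j$. So the ratio is
(\ref{eq:basic}) with $\Delta=\alpha\setminus\{i,j+1\}$.

The classical short Pl\"ucker relation says that, for $|\Delta|=n-2$ and
distinct indices $i,i',j,j'\notin\Delta$ in cyclic order,
\[
\p{i,j,\Delta}\p{i',j',\Delta}
=\p{i,j',\Delta}\p{i',j,\Delta}+\p{i,i',\Delta}\p{j,j',\Delta}.
\]
Take $i'=i+1$ and $j'=j+1$. On a totally positive matrix all brackets are
positive, so (\ref{eq:basic}) is less than $1$.
\end{pf}

\section{Factoring Bounded Ratios}

We split a ratio at a place where the partial sums of $x+y$ are largest.

\begin{lem}[Splitting Lemma]\label{lem:split}
Let $R(\alpha;x,y)$ be a non-trivial ratio satisfying condition (M). Then,
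possibly after exchanging $x$ and $y$, there is an index $k$ such that both
factors in
\begin{equation}\label{eq:splitk}
R(\alpha;x,y)=R(\alpha;x-d_k,y)\cdot R(\alpha+x-d_k;d_k,y)
\end{equation}
are defined and satisfy condition (M).
\end{lem}

\begin{pf}
Let $H(i)=\sum_{s=1}^{i}(x_s+y_s)$. This function is well defined modulo $2n$,
since the entries of $x+y$ sum to zero, and it is not constant, since
$x+y\ne0$ by (\ref{eq:disjoint}). Let $\intv{p}{q-1}$ be a maximal interval on
which $H$ takes its largest value. Then $x+y$ is $1$ at $p$, is $-1$ at $q$,
and is $0$ in between. By (\ref{eq:disjoint}), both $x$ and $y$ vanish in
between, and after exchanging them if necessary we have $(x_p,y_p)=(1,0)$. We
cannot have $(x_q,y_q)=(0,-1)$, for then $x(L)y(L)=-1$ on $L=\intv{p}{q}$.
Hence
\begin{equation}\label{eq:plateau}
x=e_p-e_q\quad\text{and}\quad y=0\qquad\text{on }\intv{p}{q}.
\end{equation}

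The index set $\alpha+x$ thus contains $p$ but not $q$. So for some
$k\in\intv{p}{q-1}$ it contains $k$ but not $k+1$. The same is true of
$\alpha+x+y$, which agrees with $\alpha+x$ on $\intv{p}{q}$. Subtracting $d_k$
from either set therefore gives an index set, and (\ref{eq:splitk}) is an
instance of (\ref{eq:split}).

It remains to show that, for every interval $L$,
\[
(x-d_k)(L)\,y(L)\ge0\qquad\text{and}\qquad d_k(L)\,y(L)\ge0 .
\]
Both are clear if $y(L)=0$ or $d_k(L)=0$. Otherwise, passing to the complement
if necessary, we may assume that $d_k(L)=1$, so that $L=\intv{l}{k}$ for some
$l$. Since $y(L)\ne0$, the interval $L$ is not contained in $\intv{p}{k}$. It
is thus the disjoint union of an interval $L'$ and $\intv{p}{k}$, and
(\ref{eq:plateau}) gives
\[
(x-d_k)(L)\,y(L)=x(L')\,y(L')\ge0 .
\]
Finally, $x(L)$ and $y(L)$ have non-negative product, and their sum
$H(k)-H(l-1)$ is non-negative because $H$ is largest at $k$. So $y(L)\ge0$,
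which is the second inequality.
\end{pf}

Define the \emph{weight} of $R=R(\alpha;x,y)$ to be the integer
\[
w(R)=\sum_L x(L)\,y(L),
\]
where $L$ runs over all intervals. Under condition (M) every term is
non-negative.

\begin{thm}\label{thm:reduce}
A ratio which satisfies condition (M) and is neither trivial nor basic is a
product of two ratios of smaller weight which satisfy condition (M).
\end{thm}

\begin{pf}
First, any non-trivial ratio $R(\alpha;x,y)$ satisfying condition (M) has
positive weight. Indeed, list the indices in the supports of $x$ and $y$ in
cyclic order. Some index $r$ from the support of $x$ is followed by an index
$s$ from the support of $y$, and $L=\intv{r}{s}$ contributes the non-zero term
$x_ry_s$.

Now apply Lemma~\ref{lem:split} to the given ratio $R=R(\alpha;x,y)$. The
weight is linear in $x$, so the weights of the two factors in
(\ref{eq:splitk}) add up to $w(R)$. If $x\ne d_k$, both factors are
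non-trivial, and so both have weight less than $w(R)$. We are therefore done
unless one of $x,y$ has the form $d_j$. Writing $R$ as $R(\alpha+x+y;-x,-y)$
and repeating the argument, we are also done unless one of $x,y$ has the form
$-d_i$.

Suppose both exceptions occur. The supports of $x$ and $y$ are disjoint and
have at least two elements each, so $2n\ge4$ and hence $d_j\ne-d_i$. Thus
$\{x,y\}=\{d_j,-d_i\}$, and $R$ is basic by Lemma~\ref{lem:basic}, contrary to
hypothesis.
\end{pf}

This gives the theorem of Boocher and Froehle. As usual, the empty product
is~$1$.

\begin{thm}[Main Theorem]\label{thm:main}
For index sets $\alpha_1,\alpha_2,\beta_1,\beta_2$ and
$R=\iplucker{\alpha_1}{\alpha_2}{\beta_1}{\beta_2}$, these four statements are
equivalent:
\begin{enumerate}
\item $R$ satisfies condition (M), that is, the ST0 condition together with
inequality (\ref{eq:M}) for all intervals $L$;
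\item $R$ is a product of basic ratios;
\item $R$ is bounded by $1$;
\item $R$ is bounded.
\end{enumerate}
\end{thm}

\begin{pf}
Theorem~\ref{thm:reduce} gives $(1)\Rightarrow(2)$ by induction on the
non-negative integer $w(R)$. Lemma~\ref{lem:basic} gives $(2)\Rightarrow(3)$,
the implication $(3)\Rightarrow(4)$ is immediate, and $(4)\Rightarrow(1)$ is
Theorem~\ref{thm:necessary}.
\end{pf}

\begin{rem}
Skandera \cite{Skandera} first proved that statements (1), (3) and (4) are
equivalent, and statement (2) was added in \cite{BF}. The plan of testing a
ratio on one-parameter families, and of factoring it by identities of the form
(\ref{eq:split}) while preserving condition (M), comes from \cite{FGJ,BF}, as
does the bound on basic ratios. The simplification lies in the bilinear form of
condition (M) and in the choices of test family, splitting and weight.
\end{rem}

\begin{rem}
Describing a pair of index sets by a lattice path such as $H$ is a familiar
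device (see \cite{RS}). Lemma~\ref{lem:M} says that $\beta_1(L)$ lies between
$\alpha_1(L)$ and $\alpha_2(L)$. In terms of partial sums, this is the
hypothesis of the Lam--Postnikov--Pylyavskyy conjecture, which Speyer
\cite{Speyer} related to Murota's $L$-convexity and proved. The idea of
modifying two vectors where their difference is largest is standard in that
theory \cite{Murota}, and Lemma~\ref{lem:split} adapts it to index sets. The
log-supermodularity of Pl\"ucker coordinates \cite{Lam} belongs to the same
circle of ideas. No result from these works is used above.
\end{rem}

\section{Computing and Counting the Factors}

The proof is constructive. For example, let $n=3$, $\alpha=\{1,2,3\}$,
$x=e_5-e_2$ and $y=e_4-e_3$. Then $H=(0,-1,-2,-1,0,0)$, so $p=5$ and $q=2$.
Splitting at $k=5$, and then splitting the first factor at $k=1$, gives
\begin{align*}
\plucker{1,2,3}{1,4,5}{1,3,5}{1,2,4}
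&=\plucker{1,2,3}{1,4,6}{1,3,6}{1,2,4}\cdot
  \plucker{1,3,6}{1,4,5}{1,3,5}{1,4,6}\\
&=\plucker{1,2,3}{2,4,6}{2,3,6}{1,2,4}\cdot
  \plucker{2,3,6}{1,4,6}{1,3,6}{2,4,6}\cdot
  \plucker{1,3,6}{1,4,5}{1,3,5}{1,4,6}.
\end{align*}
The last three factors are basic, of types $\{3,6\}$, $\{1,3\}$ and $\{3,5\}$.
In general the types can be read off without carrying out the factorization.

\begin{prop}
Let $i\ne j$ and $L=\intv{i+1}{j}$. Every factorization of $R=R(\alpha;x,y)$
into basic ratios has exactly $x(L)y(L)$ factors of type $\{i,j\}$, and has
$w(R)/2$ factors in all.
\end{prop}

\begin{pf}
We have $d_j(L)=1$, $d_i(L)=-1$, and $d_k(L)=0$ for all other $k$. A basic
ratio of type $\{r,s\}$ has the form $R(\gamma;d_s,-d_r)$. On the family $A_t$
of Lemma~\ref{lem:order}, it therefore vanishes to order $1$ if
$\{r,s\}=\{i,j\}$ and to order $0$ otherwise. Orders add under multiplication,
which proves the first claim. The second follows because each pair $\{i,j\}$
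corresponds to two complementary intervals.
\end{pf}

\end{document}
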